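\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,epigraph,hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}\def\QQ{\mathbb Q}
\def\EE{\mathcal E}\def\FF{\mathcal F}\def\GG{\mathcal G}
\def\OO{\mathcal O}\def\KK{\mathcal K}\def\cP{\mathcal P}
\def\cS{\mathcal S}\def\cC{\mathcal C}\def\cM{\mathcal M}
\def\fM{\mathfrak M}\def\ol{\overline}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
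\numberwithin{equation}{section}

\begin{document}

\title{Counting null-homologous real rational curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$ surfaces, Yau--Zaslow formula, Welschinger invariants, Hermitian sheaves, quiver varieties}
\subjclass[2020]{Primary: 14N10; Secondary: 14P25, 14J28}

\begin{abstract}
We split the real Yau--Zaslow formula by the integral homology class of the real locus of a curve. The null-homologous curves give a new deformation invariant. We compute it whenever the real locus of the surface is not homologous modulo $2$ to the polarization.
\end{abstract}

\maketitle

\epigraph{\scriptsize ``\dots to divide each of the difficulties under examination into as many parts as possible\dots''}{\it Ren\'e Descartes, Discourse on the Method.}

\section*{Introduction}

We refine the real Yau--Zaslow formula of Kharlamov and R\u asdeaconu \cite{KR1} by sorting real rational curves according to the integral homology class of their real locus. The signed count of the null-homologous curves turns out to be deformation invariant by itself. It has an explicit generating function, and it forces many real rational curves to exist in cases where the total count is zero.

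Let $X$ be a real $K3$ surface with $X_\RR\neq\emptyset$, and let $L$ be a primitive real polarization with $L^2=2g-2$. We call $(X,L)$ \emph{generic} if $X$ has Picard rank $1$ and the rational curves in $|L|$ are nodal. Such pairs are dense in every deformation class \cite{Chen,KR1}. Write $b$ for the number of components of $X_\RR$ and $p$ for the sum of their genera. The Welschinger sign of a real nodal curve is $(-1)^s$, where $s$ is the number of its solitary nodes. Let $n_\pm$ count the real rational curves in $|L|$ of each sign. The theorem of \cite{KR1} says that $w_g=n_+-n_-$ equals $(-1)^ge(X^{[g]}_\RR)$, and its generating function can be written as
\begin{equation}\label{KR}
\sum_{g\ge0}w_gq^g=\frac{\vartheta(q)^{\,b-p}}{\prod_{n\ge1}(1-q^{2n})^{12}},
\qquad \vartheta(q)=\sum_{n\in\ZZ}(-1)^nq^{n^2}.
\end{equation}

The real locus of the normalization of a real rational curve is a circle or is empty. It therefore has a class $\delta\in H_1(X_\RR;\ZZ)/\pm1$, and $n_\pm=\sum_\delta n_\pm(\delta)$. To detect $\delta$ we equip the relative compactified Picard variety $M$ of degree $g-1$ over $|L|$ with the real structure $\tau$ that combines conjugation with duality. Its fixed points are sheaves with a Hermitian form. The form turns the real locus of the support into an integral cycle, and so the fixed locus splits into open and closed parts $M_\delta$.

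\begin{main}\label{main}
If $(X,L)$ is generic, then
$$
n_+(\delta)-n_-(\delta)=e(M_\delta)\quad\text{for every }\delta,
\qquad n_++n_-\ge\sum_\delta|e(M_\delta)|.
$$
The number $w^0(X,L)=n_+(0)-n_-(0)$ depends only on the deformation class of the real polarized surface $(X,L)$.
\end{main}

The numbers with $\delta\ne0$ can jump under deformation (Remark \ref{jump}). All real curves in $|L|$ have the same class in $H_1(X_\RR;\ZZ/2)$. We call $L$ \emph{null} if this class is zero; otherwise $w^0=0$. We call $L$ \emph{characteristic} if $[X_\RR]=L$ in $H_2(X;\ZZ/2)$. This can happen only if $g\equiv1+b-p\pmod 4$, see \cite[Theorem 3]{N2}.

\begin{main}\label{formula}
Let $L$ be null. If $L$ is characteristic, assume that $p=0$ or $g<b$. Then $w^0(X,L)$ is the coefficient $w_g^0$ in
\begin{equation}\label{new}
\sum_{g\ge0}w^0_gq^g=\frac{\vartheta(q)^{\,b}\,A(q)^{\,p}}{\prod_{n\ge1}(1-q^{2n})^{12}},
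\qquad A(q)=\frac{\sum_{n\ge1}n^2q^{n^2-1}}{\prod_{n\ge1}(1-q^{4n})^6}.
\end{equation}
\end{main}

In the remaining characteristic classes we prove invariance but do not compute the invariant. Formula \eqref{new} can fail there, see Section \ref{rest}.

\begin{cor}\label{bound}
Let $(X,L)$ be generic and satisfy the assumptions of Theorem \ref{formula}.
\begin{enumerate}
\item There are at least $|w_g^0|+|w_g-w_g^0|$ real rational curves in $|L|$.
\item If $X_\RR$ is a torus and $g$ is odd, then $w_g=0$, while this bound is the coefficient of $q^g$ in
$$
\frac{4\sum_{n\ge1}nq^{2n-1}/(1-q^{4n})}{\prod_{n\ge1}(1-q^{2n})^8(1-q^{4n})^8}
=4q+40q^3+288q^5+1584q^7+\cdots.
$$
\end{enumerate}
\end{cor}

The total count $w_g$ has been studied further in several directions: growth and congruences \cite{KR2}, a symplectic definition \cite{Cr}, and an arithmetic refinement \cite{PP}. The closest precedents for our splitting are Lin's wall-crossing counts of discs in $K3$ surfaces \cite{Lin} and Mikhalkin's quantum index \cite{Mi}. Our starting point, like that of \cite{KR1}, is Beauville's argument \cite{Be}. Orienting a real curve by a Hermitian form goes back to Vinnikov \cite{Vin}, and involutions similar to $\tau$ occur for Higgs bundles \cite{BS}. Invariance is proved with a real version of the quiver models of \cite{AS,BZ} and with Reineke's recursion \cite{Re}. The computation uses an elliptic specialization in the spirit of \cite{BL} and a surgery formula modelled on \cite{AB,BP}.

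\medskip\noindent
{\bf Terminological convention:} Euler characteristics $e$ are taken with compact supports, and $\int de$ is the corresponding integral of constructible functions \cite{Vi}. All real $K3$ surfaces have real points. A \emph{root} is a class of square $-2$.

\section{The Hermitian compactified Picard varieties}

\subsection{Preliminaries}\label{prelim}
Let $c$ be the real structure. Fix a nonzero holomorphic $2$-form with $c^*\Omega=\ol\Omega$; it orients $X_\RR$. Let $H_\pm$ be the eigenlattices of $c^*$ in $H=H^2(X;\ZZ)$, so that real divisor classes lie in $H_-$. Both have discriminant group $(\ZZ/2)^a$ for some $a$, and
\begin{equation}\label{ranks}
\rank H_+=a+2(b-1),\qquad \rank H_-=a+2p.
\end{equation}
We use Nikulin's classification of $2$-elementary lattices, together with two of his theorems (\cite[Theorems 3.10.1, 3.3.1]{N1}, restated in \cite[\S2]{N2}). The deformation class of $(X,L)$ is determined by the isomorphism class of $(H,c^*,L)$. If $\rank H_+\le17$, the latter is determined by $(H,c^*)$, by $L^2$, and by whether $L$ is null and whether it is characteristic.

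In lattice terms, $L$ is null if and only if $L\cdot H_-\subset2\ZZ$. Indeed, elements of $H_-$ are Chern classes of smooth line bundles with real structure, and their real parts satisfy $w_1(x)w_1(y)=x\cdot y$ modulo $2$. By \eqref{ranks} this form has rank $2p=b_1(X_\RR)$, so its radical is the kernel of $w_1$. A primitive null class $L$ thus gives a nonzero element $L/2$ of the discriminant group of $H_-$. It is the characteristic element of that group exactly when $L$ is characteristic.

\subsection{Hermitian sheaves}
For a pure one-dimensional sheaf $\FF$ and a vector bundle $\cP$ on a real projective $K3$ surface, put
$$
\FF^\dagger=\ol{c^*\mathcal Ext^1(\FF,\OO_X)},\qquad \cP^\dagger=\ol{c^*\cP^\vee}.
$$
This is an exact antilinear duality, and $\chi(\FF^\dagger)=-\chi(\FF)$. It works in flat families, because $\FF$ has a two-term locally free resolution. A \emph{Hermitian form} on $\FF$ is an isomorphism $h:\FF\to\FF^\dagger$ with $h^\dagger=h$. Equivalently, it is a nondegenerate Hermitian pairing with values in meromorphic functions modulo holomorphic ones. A simple sheaf with $\FF\cong\FF^\dagger$ has such a form, unique up to $\RR^*$.

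Let $\ell(s)$ be a real analytic loop in $X_\RR$ that is not contained in the support of $\FF$. Extend it holomorphically to a thin annulus. Then $\ell^*\FF$ has finite length, and the sum of the residues of $h(u,v)\,ds$ is a nondegenerate Hermitian form on its sections. Non-real points come in pairs and add nothing to the signature. Hence the signature is unchanged by small deformations of $\ell$, $(\FF,h)$ and $X$. For generic $\ell$ it is the intersection number of $\ell$ with an integral chain carried by the real arcs of the support. By the invariance just noted, this chain is a cycle. Denote its class by
$$
\delta(\FF,h)\in H_1(X_\RR;\ZZ).
$$
This class is locally constant in families, additive in orthogonal sums, and odd in $h$. It vanishes if $\FF$ is a direct sum of two isotropic subsheaves. Modulo $2$ it is the class of a real curve representing $c_1(\FF)$.

Let $\FF_1,\FF_2$ be Hermitian, and let $y^*\in\Ext^1(\FF_2,\FF_1)$ denote the adjoint of $y\in\Ext^1(\FF_1,\FF_2)$. Up to a universal factor, the Serre pairing $\tr(y^*x)$ is a nondegenerate Hermitian form on $\Ext^1(\FF_1,\FF_2)$.

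\begin{lem}\label{sign}
Up to a universal sign, this form has signature $\delta(\FF_1)\cdot\delta(\FF_2)$.
\end{lem}

\begin{proof}
Suppose first that the supports have no common component. Both sides are then sums over the real intersection points. Near such a point, translate $\FF_2$ by a small generic real vector in local coordinates. This changes neither contribution, and makes the supports meet transversally at general points. There the sheaves are orthogonal sums of sheaves $\OO/(x^k)$ and $\OO/(y^l)$ with forms $\pm x^{-k}$ and $\pm y^{-l}$. On $\OO/(x^k,y^l)$ we obtain the tensor product of the two residue forms, multiplied by the real unit $\Omega/(dx\wedge dy)$. This proves the claim in this case.

Suppose next that $\FF_2$ is the cokernel of an injective Hermitian map of bundles $\KK\to\KK^\dagger$. Its cycle is the boundary of half the pointwise signature of this map, so $\delta(\FF_2)=0$. The two arrows in the exact sequence
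$$
\Ext^1(\FF_1,\KK^\dagger)\to\Ext^1(\FF_1,\FF_2)\to\Ext^2(\FF_1,\KK)
$$
are adjoint. The image of the first is therefore its own orthogonal complement, and the signature is zero too.

In general write $\FF_2=\cP/\KK$, where $\cP=\OO(-m)^N$ and $m\gg0$. Then $\FF_2^\dagger=\KK^\dagger/\cP^\dagger$. Since $\Ext^1(\cP,\cP^\dagger)=0$, the form lifts to a map $B:\cP\to\KK^\dagger$. View $B$ as a meromorphic form on $\cP$ and make it Hermitian by averaging. We may add to it any regular Hermitian form $\cP\to\cP^\dagger$, with values prescribed at one general non-real point on each component of the support of $\FF_1$. As $B$ is surjective modulo $\cP^\dagger$, we can make it invertible at these points. Since $h$ is bijective, there is an orthogonal decomposition
$$
\KK^\dagger/B\KK=\FF_2\oplus\FF_2',\qquad \FF_2'=\cP^\dagger/B\KK\cong\KK^\dagger/B\cP .
$$
The first case applies to $\FF_2'$ and the second to the sum.
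\end{proof}

\subsection{Euler characteristic of the fibers}
An \emph{integral pair} $(X,L)$ consists of a real projective $K3$ surface and a real effective class such that all curves in $|L|$ are reduced and irreducible. Its genus is $g=L^2/2+1\ge0$. If $g\ge2$, then $L$ is primitive and ample.

Let $M$ be the moduli space of pure one-dimensional sheaves with $c_1=L$ and $\chi=0$. It is smooth and projective \cite{Mu}, and $\tau(\FF)=\FF^\dagger$ is a real structure on it. Let $M_\delta$ be the set of fixed points of class $\pm\delta$. For any integral pair we put $w^0(X,L)=e(M_0)$.

\begin{prop}\label{fiber}
Let $C\in|L|$ be real. The fiber of $M_\delta$ over $C$ has Euler characteristic zero if $C$ has positive geometric genus or is a cuspidal curve of arithmetic genus $1$. If $C$ is rational and nodal, this Euler characteristic is the Welschinger sign of $C$ when $\delta$ is the class of $C$, and zero otherwise.
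\end{prop}

\begin{proof}
Let $U$ be the group of $\mathcal N\in\Pic^0(C)$ with $\mathcal N\otimes\ol{c^*\mathcal N}\cong\OO_C$. Its identity component acts on the fiber. If the normalization $\tilde C$ has positive genus, this component maps onto a nontrivial compact torus in $\Pic^0(\tilde C)$, and the kernel has finitely many components. So $U$ contains a circle with nontrivial image. By \cite[Lemma 2.1]{Be}, a line bundle that fixes a sheaf is trivial on $\tilde C$. The circle thus has no fixed points, and the Euler characteristic vanishes. In the cuspidal case the fixed locus of $\tau$ over $C$ is a circle.

Let $C$ be rational and nodal. Stratify the sheaves on $C$ by the set $I$ of nodes at which they are locally free. The fixed part of a stratum is empty or a torsor under a product of groups: $S^1$ for each cross in $I$, $\CC^*$ for each conjugate pair, and $\RR^*$ for each solitary node. Only sets $I$ of solitary nodes can contribute. For these the torus is split, so the fixed part is nonempty and contributes $(-2)^{|I|}$. The sum is $(1-2)^s=(-1)^s$.

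A sheaf in such a stratum is the direct image of a line bundle on a partial normalization without crosses. Its form coorients the immersed circle $\tilde C_\RR$ continuously. Hence its class is that of $C$.
\end{proof}

Genera $0$ and $1$ will be needed in the recursions below.

\begin{lem}\label{low}
For an integral pair of genus $g\le1$ we have $\sum_\delta e(M_\delta)=w_g$. Let $L$ be null. If $g=0$, then $w^0=1$. If $g=1$, then $w^0=-2b$, unless $X_\RR$ is a torus and $L$ is characteristic.
\end{lem}

\begin{proof}
For $g=0$ the space $M$ is a point, and an embedded circle that bounds modulo $2$ bounds over $\ZZ$. For $g=1$ we count the real nodal fibers of an elliptic fibration, and the signed total is $-e(X_\RR)=w_1$.

A smooth real fiber has at most two circles. Their number changes by one at a nodal fiber and does not change at a cusp. Let $L$ be null, and suppose that there is a real nodal fiber. Fibers with one circle are null-homologous. They cut $X_\RR$ into planar pieces and two-holed tori, with one torus for each interval of two-circle fibers that has crosses at both ends. So there are $p$ such intervals. Their $2p$ end fibers have nonzero class, while all other nodal fibers lie in planar pieces and have class zero. Thus $w^0=w_1-2p=-2b$.

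If there is no real nodal fiber and $L$ is null, the monodromy must interchange two circles. Then $X_\RR$ is a torus. The monodromy also interchanges the two halves of the complex fiber, since each half lies to the left of one circle. Carrying a half around the base gives a homology modulo $2$ between $X_\RR$ and the fiber.
\end{proof}

\section{Proof of Theorem \ref{main}}

The equality and the inequality follow from Proposition \ref{fiber} by integrating over $|L|_\RR$. In a family of integral pairs the spaces $M_\delta$ form smooth proper families, so the numbers $e(M_\delta)$ are locally constant. Together with \eqref{KR} and Lemma \ref{low}, this gives
\begin{equation}\label{total}
\textstyle\sum_\delta e(M_\delta)=w_g\quad\text{for every integral pair.}
\end{equation}
To prove invariance we must cross the walls on which $|L|$ acquires reducible members.

\subsection{The local model}
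Let $X_0$ be a projective $K3$ surface and $L$ an effective class with $L^2\ge-2$. Let $0\ne\eta\in H^{1,1}(X_0)$ be orthogonal to $L$ and to some ample class. By local Torelli there is a projective family $X_t$ over a disc $\Delta$, induced from an algebraic family, with periods
$$
[\Omega_t]=[\Omega]+t\eta+O(t^2)\,[\ol\Omega].
$$
We call it \emph{transverse} if $\eta\cdot\beta\ne0$ whenever $\beta$ and $L-\beta$ are effective and nonzero. In that case all curves in $|L|$ on $X_t$ are reduced and irreducible for small $t\ne0$. The family is \emph{real} if $X_0$ and both classes are real and $c^*\eta=\ol\eta$.

Let $\cM\to\Delta$ be the projective moduli space of semistable one-dimensional sheaves with $c_1=L$ and $\chi=0$, and let $\cM(t)$ be its fibers. Semistability means that all subsheaves have $\chi\le0$, and it is preserved by $\dagger$. A point of $\cM(0)$ is a sheaf $\FF=\bigoplus\FF_i\otimes V_i$, where the $\FF_i$ are distinct and stable. Put $G=\prod GL(V_i)$ and $E_{ij}=\Ext^1(\FF_i,\FF_j)$. For $i\ne j$ we have $\dim E_{ij}=c_1(\FF_i)\cdot c_1(\FF_j)$. The space
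$$
\mathbb V=\Ext^1(\FF,\FF)=\bigoplus E_{ij}\otimes\Hom(V_i,V_j)
$$
consists of representations of a doubled quiver. It has a $G$-invariant symplectic form $\omega$, with quadratic moment map $\mu$. We view $\eta$ as the central element with components $\eta\cdot c_1(\FF_i)$.

\begin{prop}\label{local}
For a transverse family, and a universal normalization of $\mu$, the moduli stack near $\FF$ is isomorphic over $\Delta$ to a neighborhood of the origin in $[\cC/G]$, where
$$
\cC=\{(x,t):\mu(x)=t\eta\}.
$$
If the family is real and $\FF$ is Hermitian, the isomorphism can be chosen to carry $\tau$ to the antilinear involution $\sigma(x)=\pm x^*$.
\end{prop}

For $t=0$ the first assertion is the theorem of \cite{AS,BZ}.

\begin{proof}
If $\FF$ is stable, then $\cM\to\Delta$ is smooth at $\FF$ and the statement is clear. Assume that it is not. Then $\cC$ embeds in $\mathbb V$ as a cone on which $t$ is a quadratic form.

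Replace $\FF$ by the kernel $\KK=\bigoplus\KK_i\otimes V_i$ of $H^0(\FF(m))\otimes\OO\to\FF(m)$, with $m\gg0$. This is a vector bundle. It has the same deformation theory as $\FF$, because the construction is a spherical twist defined over $\Delta$. Trivialize the family smoothly so that $\Omega_t$ depends holomorphically on $t$. Let $\nabla$ be a sum of Chern connections on the $\KK_i$. Nearby holomorphic structures over $X_t$ are given by $\nabla+\alpha$, where $\alpha$ has type $(0,1)$ on $X_0$ and
$$
\Phi_t(\alpha)=\Omega_t\wedge\operatorname{curv}(\nabla+\alpha)=0.
$$
Let $B_t$ be the set of small $\alpha$ with $\ol\partial^*\alpha=0$ and $\Phi_t(\alpha)\in\operatorname{Lie}(G)\cdot\mathrm{vol}$. By the implicit function theorem, the $B_t$ form a holomorphic family of manifolds with tangent space $\mathbb V$ at the origin. The group $K=\prod U(V_i)$ acts on them. The form $\int\Omega_t\wedge\tr(\alpha_1\wedge\alpha_2)$ restricts to a symplectic form on $B_t$, with moment map $\xi\mapsto\int\tr(\xi\Phi_t)$. The zero set of this moment map is the Kuranishi space.

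The $K$-fixed locus is smooth over $\Delta$, so it has a section. Along this section the connection is a direct sum. By Chern--Weil theory the moment map there is a universal multiple of $(\int c_1(\KK_i)\wedge\Omega_t)_i=-t\eta$. The equivariant Darboux theorem with parameter now identifies the Kuranishi space with the germ of $\cC$.

To compare this with $\cM$, present the stack as a GIT quotient of the space of sheaves $\GG$ with bases of both $H^0(\GG(m))$ and $H^0(\mathcal Ext^1(\GG,\OO)(m))$. A Luna slice $S$ at $\FF$ is an equivariant semiuniversal deformation. By uniqueness of these \cite{Rim,BM}, its germ is $K$-equivariantly isomorphic to that of $\cC$. Such an isomorphism extends to $G$-saturated neighborhoods \cite{He}.

In the real case, $\dagger$ acts on this presentation by interchanging the two bases. A Hermitian form on $\FF$ gives a fixed point, and we take a real slice through it. We obtain an antiholomorphic involution $\sigma_1$ of the germ of $\cC$, which normalizes $K$ and has linear part $\sigma$. The involutions $\sigma_s(x)=s^{-1}\sigma_1(sx)$, $0\le s\le1$, join it to $\sigma_0=\sigma$. The holomorphic vector field $\frac12\dot\sigma_s\circ\sigma_s$ is $K$-invariant, annihilates $t$, and vanishes at the origin. Differentiating $\sigma_s^2=1$ shows that its flow conjugates $\sigma_0$ to $\sigma_s$.
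\end{proof}

\subsection{Rotation}\label{rot}
Consider a real transverse family with $\eta=\sqrt{-1}\,\zeta$, where $\zeta\in H_-\otimes\RR$. Let $\FF$ be fixed by $\tau$. Write $\FF_i^\dagger\cong\FF_{i'}$ and identify $V_i=V_{i'}$. When $i=i'$, choose a form on $\FF_i$ and let $\delta_i$ be its class. Positive definite metrics on the $V_i$ then give a Hermitian form $h$ on $\FF$.

Let $\fM_\zeta(\FF)$ be the quiver variety of $\zeta$-stable points of $\mu^{-1}(0)$. By transversality, semistable points are stable.

\begin{prop}\label{rotation}
There is a linear antisymplectic involution $\iota$ of $\mathbb V$, induced by maps $E_{ij}\to E_{i'j'}$, with the following properties.
\begin{enumerate}
\item If $i=i'$ and $j=j'$, the trace of $\iota$ on $E_{ij}$ is $\pm\delta_i\cdot\delta_j$, with a universal sign.
\item For real $t\ne0$, there is a homeomorphism $\mu^{-1}(t\eta)/G\to\fM_{t\zeta}(\FF)$ that carries $\tau$ to $\iota$.
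\item A fixed point of $\iota$ has two equivariant structures $\pm\gamma$. The corresponding Hermitian sheaf has class $\pm\sum_{i=i'}\tr(\gamma_i)\,\delta_i$.
\end{enumerate}
\end{prop}

\begin{proof}
By polar decomposition, we can choose metrics on the $E_{ij}$ that are compatible with $\omega$ and make $\sigma$ an isometry. Then $\mathbb V$ is a quaternionic space, with $\omega(x,\mathsf jy)$ a unit multiple of $\langle x,y\rangle$. Choose this multiple so that $\mathsf j\sigma=-\sigma\mathsf j$, and put $\iota=\mathsf j\sigma$. This is a linear antisymplectic involution. Both $\mathsf j$ and $\sigma$ act on $\Hom(V_i,V_j)$ by taking adjoints, so $\iota$ acts on the $E_{ij}$ alone. The form $\omega(x,\sigma y)$ is a universal multiple of $\langle x,\iota y\rangle$. Hence (1) follows from Lemma \ref{sign}.

By Kempf--Ness, $\mu^{-1}(t\eta)/G$ is a hyperk\"ahler quotient by $K$. The $\mathsf i$-component of its level is zero. The involution $\sigma$ preserves the level, but it reverses the K\"ahler form of $\mathsf j$ and fixes $\zeta$. So the $\mathsf j$-component is zero too. The unit quaternion $(1+\mathsf j)/\sqrt2$ commutes with $K$, conjugates $\sigma$ to $\iota$, and rotates the level to the $\mathsf i$-axis. For the appropriate sign of $\mathsf j$, King's theorem \cite{Ki} gives (2).

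At a fixed point we have $\sigma x=\gamma x$ with $\gamma\in K$. The stabilizer of $x$ consists of scalars, so we can normalize $\gamma$, uniquely up to sign, by $\gamma_{i'}\gamma_i=1$. The sheaves along the real ray through $x$ form a Hermitian family with limit $(\FF,h\gamma)$. This proves (3).
\end{proof}

Since $\cC$ is a cone, the real Milnor fiber of $\cM\to\Delta$ at $\FF$ is homotopy equivalent to $\fM_{t\zeta}(\FF)^\iota$. Let $\fM_{t\zeta}(\FF)^\iota_\delta$ be its part of class $\delta$. As $\cM\to\Delta$ is proper, for small real $t\neq0$ we have
\begin{equation}\label{special}
e\big(\cM(t)_\delta\big)=\int_{\FF\in\cM(0)^\tau}e\big(\fM_{t\zeta}(\FF)^\iota_\delta\big)\,de .
\end{equation}

\begin{lem}\label{nojump}
We have $e(\fM_{\zeta}(\FF)^\iota_0)=e(\fM_{-\zeta}(\FF)^\iota_0)$.
\end{lem}

\begin{proof}
Consider equivariant representations with $\mu=0$, in all dimensions. The \emph{type} $\alpha$ of such a representation records the numbers $\dim V_i$ and, for $i=i'$, the numbers $\tr\gamma_i$. Put $\delta(\alpha)=\sum\tr(\gamma_i)\delta_i$. For two representations $V',V''$, homomorphisms and extensions are computed by the complex
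\begin{equation}\label{complex}
\bigoplus\Hom(V_i',V_i'')\to\bigoplus E_{ij}\otimes\Hom(V_i',V_j'')\to\bigoplus\Hom(V_i',V_i'').
\end{equation}
Its last cohomology is dual to the space of homomorphisms $V''\to V'$, see \cite{CB}. The involution acts on the two outer terms with opposite signs. By Proposition \ref{rotation}(1), the Euler characteristic $\chi(\alpha',\alpha'')$ of the invariant part is the sum of a symmetric form and $\pm\frac12\delta(\alpha')\cdot\delta(\alpha'')$.

If all slopes of $V''$ exceed those of $V'$, the last cohomology vanishes. Equivariant extensions then form a vector bundle stack of rank $-\chi(\alpha',\alpha'')$. Let $[\,\cdot\,]$ be the virtual Poincar\'e polynomial, put $\mathbb L=[\CC]$, and let $\mathfrak X_\alpha$ be the stack of representations of type $\alpha$. As in \cite{Re}, the Harder--Narasimhan stratification gives
$$
\sum_\alpha[\mathfrak X_\alpha]x^\alpha=\prod_{s}\Big(1+\sum_{\alpha\text{ of slope }s}[\mathfrak X^{ss}_\alpha]x^\alpha\Big),
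\qquad x^{\alpha''}x^{\alpha'}=\mathbb L^{-\chi(\alpha',\alpha'')}x^{\alpha'+\alpha''},
$$
where the product is taken in order of decreasing slope.

Let $\alpha$ have the dimension vector of $\FF$, and let $\delta(\alpha)=0$. If $\alpha=\alpha'+\alpha''$, then $\delta(\alpha')\cdot\delta(\alpha'')=0$. So the coefficient of $x^\alpha$ vanishes on all commutators. Take logarithms and apply the Campbell--Hausdorff formula. By transversality, $\alpha$ is not a sum of smaller types of the same slope. Hence $[\mathfrak X^{ss}_\alpha]$ is the coefficient of $x^\alpha$ in the logarithm of the left side, which does not involve $\zeta$.

The moduli space of type $\alpha$ has class $(\mathbb L-1)[\mathfrak X^{ss}_\alpha]$. The union of these spaces over all such $\alpha$ is a double cover of $\fM_{\zeta}(\FF)^\iota_0$, and the lemma follows.
\end{proof}

\subsection{Crossing a wall}
The pairs that are not integral lie in a locally finite union of loci on which a class not proportional to $L$ is algebraic. A general path of real polarized surfaces meets this union at finitely many points, each of Picard rank $2$. Near such a point $X_0$ we may take the path to be a real transverse family. There are two cases.

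If $\Pic X_0\subset H_-$, take $\eta=\sqrt{-1}\,\zeta$, where $\zeta\in\Pic X_0$ is orthogonal to $L$. By \eqref{special} and Lemma \ref{nojump}, $w^0$ does not change.

Otherwise $\Pic X_0\cap H_-=\ZZ L$. A sheaf in $\cM(0)^\tau$ that is not stable then has no self-dual stable summand, so every Hermitian form on it has class zero. By Proposition \ref{local}, all nearby Hermitian sheaves have class zero as well. For $\delta\ne0$, the spaces $\cM(t)_\delta$ therefore form a smooth proper family across $t=0$. Their Euler characteristics do not change, and by \eqref{total} neither does $w^0$. \qed

\begin{rmk}\label{jump}
In the first case, let $\FF=\FF_1\oplus\FF_2$ with both summands Hermitian. The quiver variety retracts onto $\PP(E_{12})$ on one side of the wall and onto $\PP(E_{21})$ on the other. The contributions of $\FF$ to the classes $\delta_1+\delta_2$ and $\delta_1-\delta_2$ jump by the opposite amounts $\pm\delta_1\cdot\delta_2$.
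\end{rmk}

\section{Proof of Theorem \ref{formula}}

If $p=0$, then $w^0=w_g$ and \eqref{new} is \eqref{KR}. From now on $p\ge1$ and $L$ is null.

\subsection{A constant term}
For $j\in\ZZ/2$ put $\theta_j(y)=\sum_{n\equiv j}y^nq^{n^2}$, and let
$$
\Theta(y)=\sum_{n\in\ZZ}(-y)^nq^{2n^2}=\prod_{n\ge1}(1-q^{4n})(1-yq^{4n-2})(1-y^{-1}q^{4n-2}).
$$
We write $\theta_j=\theta_j(1)$, so that $\vartheta=\theta_0-\theta_1$. A dot denotes $q\,d/dq$, and $\CT$ denotes the constant term in $y$.

\begin{lem}\label{CT}
We have $\Theta(1)^2=(\theta_0+\theta_1)\vartheta$ and
$\CT\dfrac{\theta_0(y)+\theta_1(y)}{\Theta(y)^2}=A$.
\end{lem}

\begin{proof}
Passing to the sum and difference of the summation indices gives
$$
\Theta(yz)\Theta(y/z)=\theta_0(y)\theta_0(z)-\theta_1(y)\theta_1(z).
$$
Put $A_j=\CT(\theta_j(y)/\Theta(y)^2)$. Setting $z=1$ gives the first claim and $A_0\theta_0-A_1\theta_1=1$. Now apply $(z\partial_z)^2$ at $z=1$ and divide by $\Theta(y)^2$. The left side becomes $2(y\partial_y)^2\log\Theta$, which has no constant term. Thus $A_0\dot\theta_0=A_1\dot\theta_1$. Solving, we get $A_0+A_1=(\dot\theta_0+\dot\theta_1)/W$, where
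$$
W=\theta_0\dot\theta_1-\theta_1\dot\theta_0=2\Big(\sum_{n\equiv1\,(4)}nq^{n^2/2}\Big)^2=2q\prod_{n\ge1}(1-q^{4n})^6.
$$
Here we used the same change of indices and then Jacobi's identity.
\end{proof}

\subsection{An elliptic model}
Assume that $b=1$, $g\ge2$, and $L$ is not characteristic.

\begin{lem}\label{model}
There is a real projective $K3$ surface $X_0$ with the same triple $(H,c^*,L)$ and a real genus one fibration, of fiber class $F$, with the following properties.
\begin{enumerate}
\item $L\cdot F=2$, and $F$ is null.
\item There are $p$ fibers $R_i+R_i'$, each consisting of two real smooth rational curves, with $L\cdot R_i=0$.
\item The classes $L,F,R_1,\dots,R_p$ span $\Pic X_0\otimes\QQ$.
\item The real circles of the $R_i$ and $R_i'$ span $H_1((X_0)_\RR;\QQ)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ranks}, $a=11-p$. Since $L/2$ is neither zero nor characteristic, $a\ge2$ and $p\le9$. Let $\Lambda$ be the lattice with Gram matrix $\left(\begin{smallmatrix}2g-2&2\\2&0\end{smallmatrix}\right)$. It is $U(2)$ for odd $g$ and $\langle2\rangle\oplus\langle-2\rangle$ for even $g$. Let $T$ be the even hyperbolic lattice of rank $9+p$ with discriminant group $(\ZZ/2)^{9-p}$, whose discriminant form is not integer valued if $p<9$.

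Then $H_-\cong\Lambda\oplus T$. Only the parity of the discriminant form needs checking. For $p<9$ it is not integer valued on either side. For $p=9$, our assumption on $L$ makes it integer valued exactly when $g$ is odd. The first basis vector of $\Lambda$ is null and not characteristic. By Section \ref{prelim} we may assume that it is $L$. Call the second one $F$.

Take very general periods $\re\Omega\in H_+\otimes\RR$ and $\im\Omega\in T\otimes\RR$, and a marking for which $F$ is nef. The surface has Picard lattice $\Lambda$. It is a double cover of $\PP^1\times\PP^1$ or $\mathbb F_1$, with $F$ pulled back from a ruling. Let $c'$ be the composition of $c$ with the covering involution. Its invariant lattice is $T$, so its real locus consists of a surface of genus $2$ and $p$ spheres.

We contract these spheres by the usual rotation argument (cf.\ \cite{DIK}). In the complex structure with K\"ahler form $\im\Omega$, the involution $c'$ is holomorphic, and the spheres are disjoint rational curves with classes $R_i\in T$. Hence the segment from $\im\Omega$ to its projection orthogonal to all $R_i$ meets no root hyperplane of $T$, except for those of the $R_i$ at its end. Move the period along this segment, rescaling as necessary. The areas of the spheres tend to zero, and the limiting double cover has $p$ nodes in their place. Let $X_0$ be its minimal resolution, with the real structure $c$. It satisfies (1) and (3).

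The real locus of the ruled surface is a torus or a Klein bottle. Before the contraction, the image of $X_\RR$ in it is connected and has Euler characteristic $1-p$. Adding the $p$ discs covered by the spheres therefore gives a disc. After the contraction, the real branch curve consists of the boundary of this disc and $p$ solitary nodes inside it. The ruling through such a node meets the boundary in two distinct real points. Its preimage is a fiber $R_i+R_i'$ as in (2).

The two components meet in two real points, which the covering involution interchanges. This involution reverses the orientations of $(X_0)_\RR$ and $(R_i')_\RR$, and it preserves that of $(R_i)_\RR$. So the two points have the same sign, and the circles have intersection number $\pm2$. This gives (4).
\end{proof}

\subsection{Connected real locus}

\begin{prop}\label{connected}
Theorem \ref{formula} holds if $b=1$ and $L$ is not characteristic.
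\end{prop}

\begin{proof}
We work on $X_0$ with all the classes
$$
\beta=L+\sum_i\epsilon_iR_i'+jF,\qquad \epsilon\in\{0,1\}^p,\quad j\in\ZZ .
$$
They have genus $g(\beta)=g+\sum\epsilon_i+2j$. They are exactly the classes congruent to $L$ modulo the $R_i,R_i'$ that meet all these curves nonnegatively. The plan is to express both $w_{g(\beta)}$ and $w^0(X,L)$ through the same unknown numbers.

\smallskip
\emph{Step 1: the families.} Let $g(\beta)\ge0$. In each of the $p$ fibers, one component is orthogonal to $\beta$. Choose a general $\zeta\in\beta^\perp\subset\Pic X_0\otimes\QQ$ that is close to the sum of these components and has $\zeta\cdot F<0$. It is positive on a fixed ample class and negative on the nef class $F$, so it is orthogonal to an ample class. Since $\beta$ is primitive, we get a real transverse family as in Section \ref{rot}, with $|\zeta\cdot F|\ll|\zeta\cdot R_i|$. We use one sign of $t$ for all $\beta$, specified in Step 3.

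\smallskip
\emph{Step 2: the quivers.} Put $\cS_i=\OO_{R_i}(-1)$ and $\cS_i'=\OO_{R_i'}(-1)$. Write a polystable sheaf $\FF$ of class $\beta$ as a sum of copies of these and a sheaf $\FF'$ without such summands. All divisors have even degree on $F$. So $\FF'$ has exactly one stable summand $\EE$ that is not supported on fibers, and it occurs once.

Any other stable summand of $\FF'$ meets $R_i$ and $R_i'$ nonnegatively, with sum zero. Thus it has no extensions with $\cS_i$ or $\cS_i'$, and its class is proportional to $F$. In particular, $\beta'=c_1(\FF')$ is again in our list, with some vector $\epsilon'$. Regarding $\EE$ as a framing vertex, we obtain
$$
\fM_{t\zeta}(\FF)=\fM'(\FF')\times\prod_{i=1}^p\fM_i .
$$
Here $\fM_i$ is a quiver variety of affine type $A_1$ with a two-dimensional framing at one vertex. The first factor and its involution depend only on $\FF'$. Put
$$
z(\beta')=\int e\big(\fM'(\FF')^\iota\big)\,de,
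$$
where the integral is over all such $\FF'$ of class $\beta'$ fixed by $\tau$. This number is zero if $g(\beta')<0$.

\smallskip
\emph{Step 3: one fiber.} We use the following theorem of Nakajima \cite{Na}; for rank one see also \cite{Ku}. Let $Y=T^*\PP^1$, viewed as a moduli space of representations of dimension $(1,1)$. For $|\zeta\cdot F|\ll|\zeta\cdot R_i|$ and one sign of $t\zeta\cdot F$, which we now fix, the framed quiver varieties are the moduli spaces of framed torsion-free sheaves on $Y$. The sheaf attached to $V''$ is the middle cohomology of \eqref{complex}, with $V'$ the tautological representation. After a twist and a suitable numbering of the two vertices, its $K$-class is
\begin{equation}\label{Kclass}
U_0\otimes\OO_Y+U_1\otimes\OO_Y(1).
\end{equation}
Here $U_\nu$ is the virtual space given by the middle term minus the outer terms of \eqref{complex}, for $V'$ simple at the vertex $\nu$. For a one-dimensional framing at $\nu$, the sheaves are the twisted ideal sheaves $\mathcal I_Z(n)$ with $n\equiv\nu\pmod2$. Each pair $(n,l)$, where $l$ is the length of $Z$, corresponds to one dimension vector, and the variety is $Y^{[l]}$.

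The real circles of $R_i$ and $R_i'$ have intersection number $\pm2$. By Proposition \ref{rotation}(1), $\iota$ acts by $+1$ on the arrows in one direction and by $-1$ on those in the other. So it acts on $Y$ by $-1$ in the fibers, and the construction above is equivariant. Moreover, $\dim U_\nu$ is the intersection number of $\beta$ with the component labelled $\nu$. At a fixed point of class $\delta$, the trace $m_\nu$ on $U_\nu$ is the intersection number of $\delta$ with the real circle of that component, suitably oriented.

Let $\CC^*$ act with different weights on two $\iota$-invariant lines that span the framing space. To compute Euler characteristics we may pass to its fixed points, which are the sheaves
$$
\mathcal I_{Z_1}(n_1)\oplus\mathcal I_{Z_2}(n_2),\qquad n_1+n_2=\dim U_1,\quad n_1-n_2=2n .
$$
Here $n$ runs over all integers congruent to $\epsilon_i+\epsilon_i'$ modulo $2$. This fiber contributes
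$$
\tfrac12\dim\fM_i=n^2+2l_1+2l_2
$$
to $g(\beta)-g(\beta')$. For example, let the framing be at $0$. The summand with $n_j=2d_j$ then has dimension vector $(l_j+d_j^2,\,l_j+d_j^2-d_j)$, and $\frac12\dim\fM_i=2v_0-(v_0-v_1)^2$ for the total vector $(v_0,v_1)$. The other case is symmetric.

Let $Z_1,Z_2$ be invariant. Let $k_j$ be the trace of the involution on $H^0(\OO_{Z_j})$, and let $s_j=\pm1$ be its action on the $j$-th summand at a general point of the zero section. Take the derived restriction of \eqref{Kclass} to the zero section, and compare the rank and degree of the invariant part minus the anti-invariant part. This gives
$$
m_0+m_1=s_1+s_2,\qquad m_1=s_1(n_1-2k_1)+s_2(n_2-2k_2).
$$
Suppose that $\beta=L$. Both $L$ and $F$ are null, so both $\delta$ and the sum of the two circles are divisible by $2$. Hence $4$ divides $m_0+m_1$, and $s_1=-s_2$. It follows that $\delta$ is orthogonal to both circles if and only if $n-k_1+k_2=0$.

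The surface $Y$ is toric with two fixed points, both on the zero section. For a monomial ideal at either point, $k$ is the number of odd parts of the corresponding partition. So the Euler characteristics of the spaces of invariant pairs $(Z_1,Z_2)$, weighted by $y^{k_2-k_1}q^{2l_1+2l_2}$, have generating function
$$
\Psi(y)=\Theta(y)^{-2}\prod_{n\ge1}(1-q^{4n})^{-2}.
$$

\smallskip
\emph{Step 4: elimination.} Write $[q^m]$ for the coefficient of $q^m$. By \eqref{total}, \eqref{special} and Step 3,
\begin{equation}\label{system}
w_{g(\beta)}=\sum_{\beta'}z(\beta')\,[q^{g(\beta)-g(\beta')}]\prod_{i=1}^p\theta_{\epsilon_i+\epsilon_i'}\Psi(1).
\end{equation}
For $\beta=L$, the nearby pair is deformation equivalent to $(X,L)$. Theorem \ref{main} and Lemma \ref{model}(4) then give
\begin{equation}\label{nullsum}
w^0(X,L)=\sum_{\beta'}z(\beta')\,[q^{g-g(\beta')}]\prod_{i=1}^p\CT\big(\theta_{\epsilon_i'}(y)\Psi(y)\big).
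\end{equation}
The system \eqref{system} is unitriangular with respect to the genus. The series $\Psi$ is even in $q$, and $\theta_j$ has parity $j$. Substitution therefore shows that the unique solution is
$$
z(\beta)=[q^{g(\beta)}]\ \frac{\sum_mw_mq^m}{\big((\theta_0+\theta_1)\Psi(1)\big)^p}.
$$
Insert this in \eqref{nullsum} and use Lemma \ref{CT}. We get $w^0(X,L)=[q^g]\,(\vartheta A)^p\sum_mw_mq^m$, which is \eqref{new}.
\end{proof}

\subsection{Adding a component}

\begin{prop}\label{surgery}
Let $(X,L)$ be an integral pair with $L$ null, $g\ge2$, $b\ge2$ and $p\ge1$. There are integral pairs $(X^{(n)},L^{(n)})$ of genus $g-n^2$, indexed by the integers $n$ with $n^2\le g$, such that
$$
w^0(X,L)=\sum_n(-1)^n\,w^0(X^{(n)},L^{(n)}).
$$
The real locus of $X^{(n)}$ has $b-1$ components and total genus $p$. The class $L^{(n)}$ is null, and it is characteristic only if $L$ is characteristic and $n$ is odd.
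\end{prop}

\begin{proof}
\emph{Step 1: a nodal surface.} Since $\rank H_+>a$, the classification shows that $H_+$ contains $U$ or $D_4$. So it contains a root $R$ with $R\cdot H_+=\ZZ$. Compose $c^*$ with the reflection in $R$. The new involution has eigenlattices $H_+'=R^\perp\cap H_+$ and $H_-'=H_-\oplus\ZZ R$. By \eqref{ranks}, it has invariants $(b-1,p)$. The classes $L^{(n)}=L-nR$ have the stated properties.

To keep our families projective we add two auxiliary classes. Since $a\ge1$, both $H_+'$ and $L^\perp\cap H_-$ are hyperbolic of rank at least $2$. Choose primitive vectors $\rho$ and $\rho'$ in them with very negative squares. Let $X_0$ be a real $K3$ surface for the new involution on which $L$ is nef, $R$ is effective, and $L,R,\rho,\rho'$ span the rational Picard group.

An irreducible curve of $L$-degree at most $L^2$ has bounded projection to the negative definite space $L^\perp\subset\Pic X_0\otimes\QQ$. Its coefficients at $\rho$ and $\rho'$ have denominators dividing $2L^2$, so they vanish. Its class thus lies in $\ZZ L\oplus\ZZ R$. In particular $R$ is a smooth rational curve, and it is the only curve of degree zero. With $\cS=\OO_R(-1)$, the polystable sheaves of class $L-nR$ are
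$$
\EE\oplus\cS^{\oplus(k-n)},\qquad \EE\text{ stable of class }L-kR,\quad\dim\Ext^1(\EE,\cS)=2k .
$$
The class $R$ is null, so $R_\RR$ is empty or separating, and $\delta(\cS)=0$. Let $z_k$ be the Euler characteristic of the space of such $\EE$ with $\EE\cong\EE^\dagger$ and $\delta(\EE)=0$. It is zero for $k^2>g$.

\smallskip
\emph{Step 2: the side with $b-1$ components.} Choose a real ample class that is not orthogonal to $\rho'$. In the span of $L,R,\rho'$, take $\zeta\ne0$ orthogonal to it and to $L-nR$. Then $\zeta\cdot R\ne0$, so $\eta=\sqrt{-1}\,\zeta$ defines a real transverse family. Let $X^{(n)}$ be a nearby real fiber.

Up to a vector space factor, the quiver varieties are $T^*\Gr(k-n,2k)$, and $\iota$ is induced by a linear map. So \eqref{special} gives
$$
w^0(X^{(n)},L^{(n)})=\sum_k\binom{2k}{k-n}z_k .
$$
The alternating sum over $n$ is $z_0$. It remains to show that $z_0=w^0(X,L)$.

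\smallskip
\emph{Step 3: the side with $b$ components.} Take the transverse family for $L$ with $\eta=R+\rho$. This $\eta$ is orthogonal to $NL-R-2\rho/\rho^2$, which is ample for large $N$. Contract $R$ by a map $\pi:X_t\to\ol X_t$. The deformation space of $\ol X_0$ is that of $X_0$ modulo the reflection in $R$. Hence the contracted family is real. Its smooth real fibers have the original involution $c^*$, so they are deformation equivalent to $(X,L)$.

All curves in $|L|$ on $\ol X_t$ are reduced and irreducible, also for $t=0$. Let $\ol\cM$ be the relative moduli space of rank one torsion-free sheaves with $\chi=0$ on them. These sheaves are stable, and $\dagger$ defines a real structure $\tau$ on $\ol\cM$. A semistable sheaf with $\chi=0$ has no quotient $\OO_R(-2)$ and receives no nonzero map from $\OO_R$. So its $R^1\pi_*$ vanishes and its direct image is pure. We obtain a proper morphism $\pi_*:\cM\to\ol\cM$, which sends $\EE\oplus\cS^{\oplus k}$ to $\pi_*\EE$.

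This morphism is injective. Indeed, the cohomology sheaves of the cone of $L\pi^*\pi_*\EE\to\EE$ are killed by $R\pi_*$, so they are sums of copies of $\cS$. As $\EE$ is stable, it is the quotient of $\pi^*\pi_*\EE$ by the images of all maps from $\cS$.

By Proposition \ref{local}, $\pi_*$ thus identifies $\cM$ homeomorphically with the closure of the part of $\ol\cM$ over $t\ne0$. So $\tau$ acts on $\cM$. By Grothendieck duality it sends $\EE\oplus\cS^{\oplus k}$ to $\EE^\dagger\oplus\cS^{\oplus k}$. Since $R_\RR$ is empty or separating, loops away from the node generate the first homology of the nearby real surfaces. Hence Hermitian sheaves near $\pi_*\EE$ have class zero exactly when $\EE$ does.

Let $\Phi$ be a $\tau$-invariant Milnor fiber at a fixed point $\EE\oplus\cS^{\oplus k}$. It is homotopy equivalent to $\Gr(k,2k)$, and $e(\Phi^\tau)$ is the Lefschetz number of $\tau$. The cone $\cC$ is equivariantly contractible. So the universal sheaf $\mathcal U$ on $X_t\times\Phi$ has topological $K$-class $\EE+\cS\otimes V$, where $V$ is the tautological bundle. Duality and conjugation give
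$$
(c\times\tau)^*\ch\mathcal U=-\ch\mathcal U\cdot\ch\mathcal N
$$
for some line bundle $\mathcal N$ on $\Phi$. Integrating over $X_t$ against $L$ gives $\ch\mathcal N=1$. Integrating against $R$, and using $c^*R=R$, gives
$$
\tau^*\ch V=2k-\ch V .
$$
The components of $\ch V$ generate the rational cohomology. So $\tau$ acts on it in the same way as the map $V\mapsto V^\perp$, which has no fixed points when $k>0$. Therefore $e(\Phi^\tau)$ is $0$ for $k>0$ and $1$ for $k=0$. Integration over the central fiber gives $w^0(X,L)=z_0$.
\end{proof}

We now prove Theorem \ref{formula} for integral pairs of all genera, by induction on $b$. Lemma \ref{low} covers $g\le1$, and Proposition \ref{connected} covers the remaining cases with $b=1$. In Proposition \ref{surgery}, the pairs $(X^{(n)},L^{(n)})$ satisfy the assumptions of the theorem if $(X,L)$ does. So passing from $b-1$ to $b$ multiplies the generating function by $\vartheta$. \qed

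\medskip
The first part of Corollary \ref{bound} follows from the two theorems. For the second, the proof of Lemma \ref{CT} gives
$$
1-\vartheta A=-\frac1{2W}\,q\frac{d}{dq}\,\Theta(1)^2,
\qquad\Theta(1)^2=\prod_{n\ge1}\frac{(1-q^{2n})^4}{(1-q^{4n})^2}.
$$
Dividing by $\prod(1-q^{2n})^{12}$ gives the generating function of $w_g-w_g^0$ for $b=p=1$. For odd $g$ the bound is twice this number.

\section{Examples}

\subsection{Low genus}
The first coefficients of \eqref{new} are
$$
w_1^0=-2b,\qquad w_2^0=12+2b(b-1),\qquad w_3^0=4p-24b-8\binom b3 .
$$
To obtain $w_g$ from $w_g^0$, replace $(b,p)$ by $(b-p,0)$. Here are three applications of Corollary \ref{bound}.

\begin{enumerate}
\item A generic real quartic surface whose real locus is a torus in $\RR^3$ has at least $40$ real tritangent planes. In this case $w_3=0$ and $w_3^0=-20$.
\item If the real locus is instead a connected surface of genus $2$ in $\RR^3$, then $w_3=32$ and $w_3^0=-16$. There are at least $64$ such planes.
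\item A generic Harnack sextic has at least $228$ real bitangents. The double plane over its orientable half has $(b,p)=(10,1)$, so $w_2=156$ and $w_2^0=192$. Formula \eqref{KR}, applied to the two halves, gives $156$ and $192$.
\end{enumerate}

For the torus and odd $g\to\infty$, the logarithm of our bound is asymptotic to $2\pi\sqrt g$. This is half the logarithm of the number of complex rational curves.

\subsection{The characteristic classes}\label{rest}
The assumption $g<b$ in Theorem \ref{formula} cannot be weakened to $g\le b$. Take a generic sextic close to three concentric circles, and the double plane over its orientable half. Then $(b,p)=(2,1)$ and $w_2=12$. Every real bitangent has imaginary points of contact, so it can meet only the outer oval. The corresponding rational curve is therefore null-homologous. Thus $w^0=12$, whereas \eqref{new} gives $16$.

For characteristic $L$ and $p\ge1$, the modular behavior of \eqref{new} suggests adding to it the series
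$$
-\frac{(-\theta_1)^b\,A_1^{\,p}}{4q^3\prod_{n\ge1}(1-q^{8n})^{12}},
$$
where $A_1$ is the odd part of $A$. This agrees with Theorem \ref{formula} and with the example above, but we have not proved it.

\end{document}
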